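\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}

\begin{frontmatter}

\title{Upward and downward truncated variations of L\'evy processes
with one-sided jumps -- their joint law at all truncation levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\L}ochowski \cite{L2011} found the Laplace transform in time of the
moment-generating function of the upward truncated variation of Brownian
motion with drift, at one truncation level $c>0$. We find the corresponding
transform for the upward and downward truncated variations jointly, at any
finite number of levels, and for every non-monotone L\'evy process with jumps
of one sign. This determines the law of both variations as processes indexed
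by $c$. The formula is a finite recursion which starts from the scale
function. For Brownian motion with drift it involves only elementary
functions.

We also find exactly when the joint exponential moments of upward truncated
variations are finite, and we calculate the covariance between two levels.
For Brownian motion with drift on a fixed time interval we prove that the two
variations, together with their derivatives in $c$, form a Markov process in
$c$. Its jump rates are explicit and depend neither on the drift nor on the
length of the interval.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $(X_t,t\ge0)$ be a L\'evy process with $X_0=0$ and without positive
jumps. We exclude processes with non-increasing paths and write
$\Psi(s)=\ln\E e^{sX_1}$, $s\ge0$. The basic example is $W_t=B_t+\mu t$, with
$B$ a standard Brownian motion.

Paths of $X$ may have infinite total variation. A finite substitute was
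introduced by R.~{\L}ochowski in \cite{L2008,L2011}. For a c\`adl\`ag function
$f$ its \emph{upward truncated variation} at the level $c\ge0$ is
\[
UTV^c(f,[a,b]):=\sup_{k\ge0}\ \sup_{a\le u_1<v_1<\dots<u_k<v_k\le b}\
\sum_{i=1}^k\bigl(f(v_i)-f(u_i)-c\bigr),
\]
and its \emph{downward truncated variation} is
$DTV^c(f,[a,b]):=UTV^c(-f,[a,b])$. For $c>0$ both are finite, and their sum is
the \emph{truncated variation} $TV^c$ (cf. \cite{Lpath}). When $f=X$ we
write $UTV^c[a,b]$ and $DTV^c[a,b]$.

The main theorem of \cite{L2011} is a formula for
\begin{equation}\label{old}
\int_0^\infty e^{-qT}\,\E\exp\bigl(\lambda\, UTV^c(W,[0,T])\bigr)\,dT .
\end{equation}
Later {\L}ochowski calculated the analogous transform for $TV^c$ and the
covariance of $UTV^c$ and $DTV^c$ (\cite{Lpath,L2016}). Together with
P.~Mi{\l}o\'s he proved limit theorems for diffusions (\cite{LM}).
Mi{\l}o\'s \cite{M} represented truncated variation through the two-sided
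Skorokhod reflection. For L\'evy processes with one-sided jumps the regulators
of this reflection were described by J.~Ivanovs \cite{I}. In all these results
one truncation level is considered at a time.

Only partial information on the dependence between levels seems to be
available. The probability that $UTV^a$ and $DTV^b$ both vanish is the joint
distribution function of the maximal drawup and drawdown. It was found by
P.~Salminen and P.~Vallois \cite{SV} for Brownian motion, and recently by
C.~Vardar Acar and E.~Akdo\u{g}an \cite{VA} for processes without positive
jumps, under regularity assumptions. Truncated variations are also closely
related to the lengths of bars in the persistence diagram of the path.
Y.~Baryshnikov \cite{B} calculated the first two correlation functions of this
diagram for $W$ on a half-line, and D.~Perez \cite{P} studied the number of
bars longer than a given threshold.

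We will determine the whole joint law. Fix levels $0<c_1<\dots<c_n$ and numbers
$\alpha_j,\beta_j\ge0$, and put
\begin{equation}\label{H}
H_T:=\exp\Bigl(-\sum_{j=1}^n\bigl(\alpha_jUTV^{c_j}[0,T]
+\beta_jDTV^{c_j}[0,T]\bigr)\Bigr).
\end{equation}
Our main result, Theorem \ref{main}, is a formula for
$\int_0^\infty e^{-qT}\E H_T\,dT$, $q>0$. It requires no moment or smoothness
assumptions on $X$. Replacing $X$ by $-X$ exchanges the two variations, so
processes without negative jumps are covered too. We do not treat processes
with jumps of both signs.

The reason for the existence of such a formula is the following. Removing the
oscillations smaller than $c$ turns $X$, in a new time scale, into another
L\'evy process without positive jumps, whose scale function is a shift of the
old one. An exponential weight on $UTV^c$ and $DTV^c$ keeps the new process in
the same class, so the step can be repeated. The beginning and the end of the
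path do not fit this scheme, and we recover their contribution from a
first-order differential equation.

\begin{remark}
The single unweighted step is known. Lemma \ref{step} below is a form of the
result of Ivanovs \cite{I}, and its Brownian case goes back to J.~Neveu and
J.~Pitman \cite{NP}. E.~Schertzer \cite{S} identified the same operation with
the trimming of a tree. The idea of raising the level gradually underlies the
renormalization analysis of Sinai's walk by P.~Le Doussal, C.~Monthus and
D.~Fisher \cite{LMF}.
\end{remark}

The plan is as follows. Section 2 contains two deterministic lemmas. In Section
3 we prove the main formula. Section 4 deals with positive exponents, the
Brownian case, covariances, and the Markov property with respect to $c$.
Section 5 explains the meaning of the results for trading with commissions.

\section{Relations between truncated variations at different levels}

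We recall, up to an additive constant, a construction from \cite{Lpath}. Let
$f$ be c\`adl\`ag on $[0,\infty)$, let $c>0$, and define
\begin{align*}
T_U&=\inf\{s\ge0:f(s)-\inf\nolimits_{[0,s]}f\ge c\},\\
T_D&=\inf\{s\ge0:\sup\nolimits_{[0,s]}f-f(s)\ge c\}.
\end{align*}
These times are different unless both are infinite. From
$\sigma_1=T_U\wedge T_D$ on, we divide time into intervals
$[\sigma_i,\sigma_{i+1})$ which are alternately \emph{rising} and
\emph{falling}. The first one is rising if $T_U<T_D$ and falling if $T_D<T_U$.
\begin{itemize}
\item A rising interval ends at the first $s$ with
$\sup_{[\sigma_i,s]}f-f(s)\ge c$. On it we put
$f^c(s)=\sup_{[\sigma_i,s]}f-c$.
\item A falling interval ends at the first $s$ with
$f(s)-\inf_{[\sigma_i,s]}f\ge c$. On it we put $f^c(s)=\inf_{[\sigma_i,s]}f$.
\end{itemize}
On $[0,\sigma_1)$ the function $f^c$ is constant. If $T_D<T_U$, we count this
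interval as rising and the constant is $\sup_{[0,\sigma_1)}f-c$. Otherwise we
count it as falling and the constant is $\inf_{[0,\sigma_1)}f$.

The times $\sigma_i$ do not accumulate, and $f^c\le f\le f^c+c$. The function
$f^c$ is non-decreasing on rising intervals and non-increasing on falling ones,
the jump at the left end included. If $T_D<T_U$, then $f(T_D)$ is the minimum
of $f$ on $[0,T_D]$, so $\sigma_2=T_U$. Thus in every case $f^c$ is
non-increasing before $T_U$, and a rising interval begins at $T_U$.

For $t=0$ the next lemma is proved in \cite{Lpath}. In general it is a version
of the composition rule for play operators in hysteresis theory (cf.
\cite{BS}).

\begin{lemma}\label{semi}
For all $t\ge0$ and $T>0$ we have
\[
UTV^{c+t}(f,[0,T])=UTV^t(f^c,[0,T]),
\]
and the same identity holds for $DTV$.
\end{lemma}

\begin{proof}
Increments of $f$ and $f^c$ differ by at most $c$, which gives ``$\le$''.

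Let $I_0,\dots,I_N$ be the non-empty intersections of our intervals with
$[0,T]$. If $N=0$ the right side vanishes, so let $N\ge1$. Put
$e_i=\sup_{I_i}f-c$ for rising $I_i$ and $e_i=\inf_{I_i}f$ for falling $I_i$.
Then $f^c=e_0$ on $I_0$, and on $I_i$, $i\geq1$, it moves monotonically between
$e_{i-1}$ and $e_i$. Hence every sum $\sum(f^c(v_i)-f^c(u_i)-t)$ is also a sum
of this form for the polygonal line with vertices $e_0,\dots,e_N$.

On this line slide each $u_i$ downhill and each $v_i$ uphill to a vertex,
deleting two neighbouring points whenever they meet. Neither operation
decreases the sum. In the end each term has the form
\[
e_l-e_k-t=\sup\nolimits_{I_l}f-\inf\nolimits_{I_k}f-(c+t),\qquad k<l,
\]
and the indices used in successive terms increase. So the sum is at most
$UTV^{c+t}(f,[0,T])$. The proof for $DTV$ is symmetric.
\end{proof}

Let $R_s=\sup_{[0,s]}f-\inf_{[0,s]}f$ denote the range.

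\begin{lemma}\label{split}
Let $0\le s\le T$.

(a) If $f(s)$ is the largest or the smallest value of $f$ on $[0,T]$, then
\[
UTV^c(f,[0,T])=UTV^c(f,[0,s])+UTV^c(f,[s,T]),
\]
and likewise for $DTV^c$. The same holds with $f(s-)$ in place of $f(s)$, if
$f(s-)$ is taken as the last value of the first piece and the first value of
the second.

(b) Suppose that $f(s)=\sup_{[0,s]}f$ and that $f$ increases continuously on
$[s,T]$. On passing from $[0,s]$ to $[0,T]$, $DTV^c$ does not change and
$UTV^c$ grows by $(R_T-c)_+-(R_s-c)_+$.
\end{lemma}

\begin{proof}
(a) The inequality ``$\ge$'' is clear. Conversely, a pair $u_i<s<v_i$ may be
replaced without loss by $(u_i,s)$ in the case of a maximum and by $(s,v_i)$ in
the case of a minimum. Admitting left limits as additional values does not
change the suprema.

(b) As long as the range is at most $c$, both variations vanish. Let
$s'\in[s,T]$ and $R_{s'}>c$, so that $s'\ge\sigma_1$. If a falling interval
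begins at $\sigma_i\le s'$, then $f(\sigma_i)\le f(s')-c$, so it has ended by
the time $s'$. Thus $s'$ lies in a rising interval and $f^c(s')=f(s')-c$. Now
apply Lemma \ref{semi} with $t=0$.
\end{proof}

\section{Calculation of the joint Laplace transform}

Let $\zeta$ be an exponential time with rate $q>0$, independent of $X$. We
regard it as the lifetime of $X$ and call $\psi=\Psi-q$ the \emph{exponent} of
the killed process. Put
\[
\tau_b=\inf\{t\ge0:X_t>b\},\qquad \tau^-=\inf\{t\ge0:X_t<0\}.
\]
We use the following classical facts (cf. \cite[Chapter 8]{K}). There is a
continuous increasing function $V$ on $[0,\infty)$, positive on $(0,\infty)$
and called the \emph{scale function}, such that
\begin{gather}
\int_0^\infty e^{-sx}V(x)\,dx=\frac1{\psi(s)}\quad\text{whenever }\psi(s)>0,
\label{scale}\\
\PP_x(\tau_b<\tau^-\wedge\zeta)=\frac{V(x)}{V(b)},\qquad 0\le x\le b,\ b>0.
\label{exit}
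\end{gather}
Here $\PP_x$ is the law of $x+X$.

We call $X$ \emph{simple} if $t-X_t$ is a compound Poisson process with
positive jumps, possibly with no jumps at all. Then $V(0)=1$. We will first do
the calculation for simple processes and then pass to the limit.

Fix $c>0$. On $\{T_U<\zeta\}$ consider the path $X^c-X^c_{T_U}$ on
$[T_U,\zeta)$. Its rises are continuous, because $X$ has no positive jumps. Run
through each rise at unit speed, replace each completed fall by one jump, and
discard the last fall if it is interrupted by $\zeta$. Denote the resulting
path, which has a finite lifetime, by $\widetilde X$. Finally, put
\[
Z(s)=e^{sc}\Bigl(1-\psi(s)\int_0^ce^{-sx}V(x)\,dx\Bigr),\qquad s\ge0 .
\]

\begin{lemma}[cf. \cite{I}]\label{step}
Given $T_U<\zeta$ and the path up to $T_U$, the process $\widetilde X$ is a
killed simple process with scale function and exponent
\[
\widetilde V(x)=\frac{V(c+x)}{V(c)},\qquad
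\widetilde\psi(s)=\frac{V(c)\psi(s)}{Z(s)} .
\]
Moreover, $Z(s)\ge1$ for $s\ge0$.
\end{lemma}

\begin{proof}
Each rising interval begins at a stopping time at which $X=X^c+c$. By the strong
Markov property the construction starts afresh at each such time.

A rise is finite, and it is positive because $X$ enters $(0,\infty)$
immediately. It is followed either by death or by a completed fall of some
size. If the rise exceeds $x$, then at the first passage of the corresponding
level $X$ is at its running maximum in the interval, and again starts afresh.
Hence the rise is exponentially distributed and independent of what follows it.
This means that $\widetilde X$ is a killed simple process.

We have $X^c\le X\le X^c+c$. Also, $X^c$ increases only when $X=X^c+c$ and
decreases only when $X=X^c$. Therefore $\widetilde X$ passes $x$ before it
becomes negative or dies if and only if $c+X_{T_U+\cdot}-X_{T_U}$ passes $c+x$
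before it becomes negative or dies. By (\ref{exit}),
$1/\widetilde V(x)=V(c)/V(c+x)$.

Now (\ref{scale}) gives $\widetilde\psi(s)Z(s)=V(c)\psi(s)$ for large $s$, and
by analyticity and continuity for all $s\ge0$. If $\psi(s)\le0$, then clearly
$Z(s)\ge1$. If $\psi(s)>0$, then
$Z(s)=\psi(s)\int_0^\infty e^{-sx}V(c+x)\,dx\ge1$, since $V$ increases.
\end{proof}

We now define the ingredients of the formula. Put $c_0=0$, $c_{n+1}=\infty$,
$\delta_j=c_j-c_{j-1}$, $\psi_0=\Psi-q$ and $V_0=V$. For $j=1,\dots,n$ let
\begin{equation}\label{rec}
\begin{aligned}
G_j(x)&=\frac{V_{j-1}(\delta_j+x)}{V_{j-1}(\delta_j)},\\
V_j(x)&=e^{-\beta_jx}\sum_{k=0}^\infty(\alpha_j+\beta_j)^k\,G_j^{*(k+1)}(x),\\
Z_j(s)&=e^{s\delta_j}\Bigl(1-\psi_{j-1}(s)\int_0^{\delta_j}
e^{-sx}V_{j-1}(x)\,dx\Bigr),\\
\psi_j(s)&=\frac{V_{j-1}(\delta_j)\,\psi_{j-1}(s+\beta_j)}{Z_j(s+\beta_j)}
-\alpha_j-\beta_j,
\end{aligned}
\end{equation}
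and let $q_j=-\psi_j(0)$. The star denotes convolution on $[0,\infty)$. The
series converges locally uniformly, because $0\le G\le C$ on $[0,x]$ implies
\begin{equation}\label{conv}
G^{*(k+1)}(x)\le C^{k+1}x^k/k! .
\end{equation}
We glue the functions $V_j$ into one continuous function,
\begin{equation}\label{S}
S(h)=V_j(h-c_j)\prod_{i=1}^jV_{i-1}(\delta_i),\qquad
c_j\le h<c_{j+1},\quad 0\le j\le n.
\end{equation}
Finally, we define successively on the intervals $[c_j,c_{j+1})$
\begin{equation}\label{Y}
Y(h)=\int_0^hy(x)S(x)\,dx,\qquad
y(h)=1+\sum_{j\ge1:\,c_j\le h}\alpha_j\frac{Y(c_j)}{S(c_j)} .
\end{equation}
In the next three lemmas we allow $n=0$, in which case $H=1$, $S=V$ and $y=1$.

\begin{lemma}\label{slope}
For $j\ge1$, $\psi_j$ and $V_j$ are the exponent and the scale function of a
killed simple process $X^{(j)}$. In particular $q_j>0$ and $Z_j\geq1$. If $X$
itself is simple, then for $h>0$
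\begin{equation}\label{r}
\E\bigl[H_{\tau_h};\,\tau_h<\tau^-\wedge\zeta\bigr]=\frac1{S(h)} .
\end{equation}
\end{lemma}

\begin{proof}
Construct $\widetilde X$ with $c=c_1$. Kill it additionally at rate $\alpha_1$,
and at each jump of size $x$ with probability $1-e^{-\beta_1x}$. We obtain a
killed simple process $X^{(1)}$. Given $\widetilde X$, the probability of
escaping the additional killing up to time $t$ is
\begin{equation}\label{weight}
\exp\bigl(-\alpha_1t-\beta_1(t-\widetilde X_t)\bigr).
\end{equation}
So the exponent of $X^{(1)}$ is
$\widetilde\psi(s+\beta_1)-\alpha_1-\beta_1=\psi_1(s)$. For large $s$,
\[
\frac1{\psi_1(s)}=\sum_{k\ge0}
\frac{(\alpha_1+\beta_1)^k}{\widetilde\psi(s+\beta_1)^{k+1}},
\]
and by Lemma \ref{step} this is the Laplace transform of $V_1$. Repeating the
argument with $X^{(1)}$ and $\delta_2$, and so on, we get the first assertion.

Let $X$ be simple. If $h\le c_1$, then $H_{\tau_h}=1$ on the event in
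(\ref{r}), and (\ref{r}) follows from (\ref{exit}).

Let $h>c_1$. The event in (\ref{r}) requires first that
$\tau_{c_1}<\tau^-\wedge\zeta$, which has probability $1/V_0(c_1)$. In that
case a.s. $\tau_{c_1}=T_U<T_D$, and $X^{c_1}=0$ on $[0,T_U]$. It requires next
that $\widetilde X$ passes $h-c_1$, at some time $t$, before it becomes
negative or dies. By Lemma \ref{semi}, the variations of $X$ on $[0,\tau_h]$ at
the level $c_j$ are then those of $\widetilde X$ on $[0,t]$ at the level
$c_j-c_1$. For $j=1$ they equal $t$ and $t-\widetilde X_t$, so they contribute
exactly the factor (\ref{weight}).

Thus the left side of (\ref{r}) is $1/V_0(c_1)$ times the same expression for
the process $X^{(1)}$, the height $h-c_1$ and the $n-1$ levels $c_j-c_1$,
$j\ge2$. Induction on $n$ gives (\ref{r}).
\end{proof}

Formula (\ref{r}) concerns paths which begin at their minimum and end at their
maximum. We remove these two restrictions one after the other. Define
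\[
A(h)=\int_0^\infty
\E\bigl[H_{\tau_b};\,\tau_b<\zeta,\ R_{\tau_b}\le h\bigr]\,db,
\qquad \alpha(h)=\sum_{j\ge1:\,c_j\le h}\alpha_j .
\]
A prime will denote the right derivative.

\begin{lemma}\label{flux}
If $X$ is simple, then $A=Y/S$. Moreover, $S'/S=\alpha+\kappa$, where $\kappa$
is right-continuous, non-increasing and not smaller than $q$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the jump rate of $X$. The time spent by $X$ at its running
maximum equals this maximum. So, per unit of height, excursions below the
maximum begin at rate $\Lambda$, and death at the maximum occurs at rate $q$.

Define the weight of an excursion by (\ref{H}), applied to this excursion alone
with its initial jump included. For a Borel set $E\subset(0,\infty)$ let
$\eta(E)$ be $\Lambda$ times the expected weight of an excursion on the event
that it is completed before death and its depth belongs to $E$. Put
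\[
\kappa(h)=q+\Lambda-\eta((0,h]).
\]
This function is right-continuous, non-increasing and not smaller than $q$.

By Lemma \ref{split}, $H_{\tau_b}$ is the product of the weights of the
excursions before $\tau_b$, multiplied by
$\exp(-\int_0^b\alpha(R_{\tau_u})\,du)$. All these factors lie in $[0,1]$, and
we treat them as survival probabilities. Then $\rho_b=R_{\tau_b}$ becomes a
killed Markov process in the time $b$. It starts from $0$, grows at unit speed,
moves from $\rho$ to $\max\{\rho,\ell\}$ at rate $\eta(d\ell)$, and is killed
at rate $\alpha(\rho)+\kappa(\infty)$.

The event $\tau_h<\tau^-$ means that no excursion from a height $u\le h$ is
deeper than $u$, that is, $\rho_u=u$ for $u\le h$. Hence (\ref{r}) reads
\[
\frac1{S(h)}=\exp\Bigl(-\int_0^h(\alpha(u)+\kappa(u))\,du\Bigr),
\]
which proves the second assertion.

The number $A(h)$ is the expected time spent by $\rho$ in $[0,h]$. Since $\rho$
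moves at unit speed, $A(h)=\int_0^hp(x)\,dx$, where $p(x)$ is the probability
that $\rho$ takes the value $x$. The process leaves $[0,h]$ in exactly one of
three ways: through the point $h$, by a jump above $h$, or by being killed. At
a point $x\le h$ the total rate of the last two is
$\eta((h,\infty))+\alpha(x)+\kappa(\infty)=\alpha(x)+\kappa(h)$. Therefore
\begin{align*}
1&=p(h)+\int_0^h(\alpha(x)+\kappa(h))\,dA(x)\\
&=p(h)+(\alpha(h)+\kappa(h))A(h)-\sum_{j\ge1:\,c_j\le h}\alpha_jA(c_j).
\end{align*}
Multiplying by $S(h)$, we see that the absolutely continuous function $SA$
satisfies, almost everywhere,
\[
(SA)'(h)=S(h)\Bigl(1+\sum_{j\ge1:\,c_j\le h}\alpha_jA(c_j)\Bigr).
\]
As $A(0)=0$, comparison with (\ref{Y}) on successive intervals gives $SA=Y$.
\end{proof}

In the next lemma we split the path at its infimum and reverse time, as in the
probabilistic proof of the Wiener--Hopf factorization (cf. \cite{GP}).

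\begin{lemma}\label{range}
If $X$ is simple, then for $h>0$
\[
\E[H_\zeta;\,R_\zeta\le h]
=q\,\frac{Y(h)}{S(h)}\Bigl(y(h)S(h)-Y(h)\frac{S'(h)}{S(h)}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\ell_0=0$, and let $\ell_1<\ell_2<\dots$ be the stopping times at which
$X$ jumps strictly below its previous infimum. Put
\[
m(h)=\sum_{i\ge0}\E\bigl[H_{\ell_i};\,\ell_i<\zeta,\ R_{\ell_i}\le h\bigr].
\]
If a piece of the path is cut at the last $\ell_i$ it contains, then $H$
factorizes by Lemma \ref{split}(a). The range of the piece is the larger of the
two ranges. Cutting $[0,\zeta]$ and using the strong Markov property we get
\[
\E[H_\zeta;R_\zeta\le h]=m(h)\int_0^\infty qe^{-qt}\,
\E\bigl[H_t;\,R_t\le h,\ \inf\nolimits_{[0,t]}X\ge0\bigr]\,dt .
\]
The reversed path $X_t-X_{(t-s)-}$, $0\le s\le t$, has the same law as $X$ on
$[0,t]$. Reversal a.s. preserves $H_t$ and $R_t$, and it turns the last
condition into $X_t=\sup_{[0,t]}X$. On the set of such $t$ we substitute
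$t=\tau_b$, $dt=db$, and obtain
\begin{equation}\label{mA}
\E[H_\zeta;R_\zeta\le h]=q\,m(h)A(h).
\end{equation}
Since $A(h)>0$, the function $m$ is finite, and hence right-continuous.

Now cut $[0,\tau_b]$ at its last $\ell_i$, and substitute $x=b-X_{\ell_i}$ in
the integral defining $A$. Then $R_{\tau_b}=x$. The path before $\ell_i$ must
have range at most $x$. After $\ell_i$ it must climb by $x$ without dying or
going below $X_{\ell_i}$. By (\ref{r}),
\[
A(h)=\int_0^h\frac{m(x)}{S(x)}\,dx .
\]
So $m=SA'=yS-YS'/S$ by Lemma \ref{flux}. It remains to insert this in
(\ref{mA}).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be a L\'evy process without positive jumps whose paths are not
non-increasing. Let $q>0$, $n\geq1$, $0<c_1<\dots<c_n$ and
$\alpha_j,\beta_j\ge0$. Then
\begin{multline}\label{formula}
\int_0^\infty e^{-qT}\,\E\exp\Bigl(-\sum_{j=1}^n\bigl(\alpha_jUTV^{c_j}[0,T]
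+\beta_jDTV^{c_j}[0,T]\bigr)\Bigr)dT\\
=y(c_n)\Bigl(\frac{y(c_n)S(c_n)}{q_n}-Y(c_n)\Bigr),
\end{multline}
where $q_n=-\psi_n(0)$ and $\psi_n$, $S$, $Y$, $y$ are given by (\ref{rec}),
(\ref{S}) and (\ref{Y}).
\end{theorem}

\begin{proof}
\emph{Simple processes.} Put $J(x)=\int_0^xV_n(u)\,du$ and $\kappa_n=V_n'/V_n$.
We first apply Lemmas \ref{flux} and \ref{range} to the process $X^{(n)}$ with
no levels. By the former, $\kappa_n$ decreases to a limit $\varphi>0$. Hence
$V_n\to\infty$ and $J/V_n\to1/\varphi$ at infinity. By the latter,
$q_n(J/V_n)(V_n-\kappa_nJ)$ is the distribution function of the range of
$X^{(n)}$, so it tends to $1$. Thus
\[
V_n(x)-\kappa_n(x)J(x)\longrightarrow\varphi/q_n,\qquad x\to\infty .
\]

Now return to $X$. For $h=c_n+x$ we have $y(h)=y(c_n)$, $S(h)=S(c_n)V_n(x)$ and
$Y(h)=Y(c_n)+y(c_n)S(c_n)J(x)$. Therefore $Y(h)/S(h)\to y(c_n)/\varphi$, and
\begin{align*}
y(h)S(h)-Y(h)\frac{S'(h)}{S(h)}
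&=y(c_n)S(c_n)\bigl(V_n-\kappa_nJ\bigr)(x)-\kappa_n(x)Y(c_n)\\
&\longrightarrow\varphi\Bigl(\frac{y(c_n)S(c_n)}{q_n}-Y(c_n)\Bigr).
\end{align*}
The left side of (\ref{formula}) is $\E H_\zeta/q$. So letting $h\to\infty$ in
Lemma \ref{range} proves (\ref{formula}).

\emph{Other drifts.} Let $X$ be a drift $d>0$ minus a compound Poisson process.
Then $X_{t/d}$ is simple. Passing from $(X_t,q)$ to $(X_{t/d},q/d)$ divides
$\psi_0$ by $d$ and multiplies $V_0$, $S$ and $Y$ by $d$. It does not change
$y$, nor $V_j$ and $\psi_j$ for $j\ge1$. Both sides of (\ref{formula}) are
multiplied by $d$, so the formula holds for $X$.

\emph{The general case.} Write
\[
\Psi(s)=b_0s+\frac{\sigma^2s^2}2
+\int_{(0,\infty)}\bigl(e^{-sx}-1+sx\mathbf 1_{x<1}\bigr)\Pi(dx).
\]
Define $\Psi^\varepsilon$ by restricting the integral to $x>\varepsilon$ and
replacing $s^2/2$ with $\varepsilon^{-2}(e^{-\varepsilon s}-1+\varepsilon s)$.
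The corresponding process $X^\varepsilon$ is the drift
$b_0+\sigma^2/\varepsilon+\int_{(\varepsilon,1)}x\,\Pi(dx)$ minus a compound
Poisson process. This drift is positive for small $\varepsilon$, since $X$ is
not non-increasing. So (\ref{formula}) holds for $X^\varepsilon$. Let
$\varepsilon\to0$ along a sequence. Then $\Psi^\varepsilon\to\Psi$ pointwise,
and $X^\varepsilon_1\to X_1$ in law.

By Skorokhod's approximation theorem for L\'evy processes
(\cite[Theorem 15.17]{Ka}), there are versions with
$\sup_{[0,T]}|X^\varepsilon-X|\to0$ in probability for every $T$. If
$\sup|f-g|\le\delta<c/2$, then
\[
UTV^{c+2\delta}(f)\le UTV^c(g)\le UTV^{c-2\delta}(f).
\]
The function $c\mapsto UTV^c(f)$ is finite and convex on $(0,\infty)$, hence
continuous. The same is true for $DTV$. By bounded convergence the left sides
of (\ref{formula}) converge to the left side for $X$.

By (\ref{scale}) the Laplace transforms of $V_0^\varepsilon$ converge to that of
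$V_0$ for large $s$. These functions are increasing and $V_0$ is continuous. The
continuity theorem for Laplace transforms therefore gives
$V_0^\varepsilon\to V_0$, uniformly on compact subsets of $(0,\infty)$ and
boundedly near $0$. Using (\ref{conv}) and $Z_j\ge1$, we get by induction in
(\ref{rec}) that, for $j\ge1$, $V_j^\varepsilon\to V_j$ locally uniformly and
$\psi_j^\varepsilon\to\psi_j$ pointwise. Since $q_n>0$ and $S(c_j)>0$, the
right sides of (\ref{formula}) converge to the right side for $X$.
\end{proof}

\begin{remark}
The function $T\mapsto\E H_T$ is right-continuous, so (\ref{formula})
determines it. As both variations are continuous in $c$, the theorem determines
the law of the process $(UTV^c[0,T],DTV^c[0,T])_{c>0}$ for every fixed $T$. The
choice $\alpha_j=\beta_j$ gives the joint transform of
$TV^{c_1},\dots,TV^{c_n}$.
\end{remark}

\section{Examples and applications}

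\subsection{Joint moment-generating function of upward truncated variations}

If only upward variations are involved, the recursion simplifies and arguments
of either sign can be treated. Let $\lambda_1,\dots,\lambda_n$ be real, and put
$\alpha_j=-\lambda_j$, $\beta_j=0$ in (\ref{rec}). With $q_0=q$ and
$z_j=Z_j(0)$ we get
\[
z_j=1+q_{j-1}\int_0^{\delta_j}V_{j-1}(x)\,dx,\qquad
q_j=\frac{q_{j-1}V_{j-1}(\delta_j)}{z_j}-\lambda_j .
\]
We stop the recursion if it produces some $q_j\le0$.

\begin{theorem}\label{mgf}
If $q_1,\dots,q_n>0$, then
\begin{equation}\label{up}
\E\exp\Bigl(\sum_{j=1}^n\lambda_jUTV^{c_j}[0,\zeta]\Bigr)
=1+\sum_{j=1}^n\frac{\lambda_j}{q_jz_j}
\prod_{i=1}^{j-1}\frac{q_i+\lambda_i}{q_iz_i}.
\end{equation}
If all $\lambda_j\ge0$ and the recursion produces some $q_j\le0$, then the
expectation is infinite.
\end{theorem}

\begin{proof}
Denote the expectation by $M$ and take $c=c_1$. It is known that
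$\PP(T_U<\zeta)=1/z_1$ (see \cite[Section 8.5]{K} or \cite{I}). Outside this
event all the upward variations vanish. On it we use Lemma \ref{semi}. An
initial or final fall does not affect upward variations, so
$UTV^{c_j}[0,\zeta]$ is the upward truncated variation of the whole path
$\widetilde X$ at the level $c_j-c_1$. For $j=1$ this is the lifetime of
$\widetilde X$, which has rate $-\widetilde\psi(0)=q_1+\lambda_1$.

Multiplying the density of this lifetime by $e^{\lambda_1t}$ gives
$(q_1+\lambda_1)e^{-q_1t}$. If $q_1\le0$ and all $\lambda_j\ge0$, it follows
that $M=\infty$. If $q_1>0$, then
\[
M=1-\frac1{z_1}+\frac{q_1+\lambda_1}{q_1z_1}\,M_1 .
\]
Here $M_1$ is the same expectation for the levels $c_j-c_1$, $j\ge2$, and for
$\widetilde X$ with its killing rate changed to $q_1$. This process has exponent
$\widetilde\psi+\lambda_1=\psi_1$ and scale function $V_1$. Both assertions now
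follow by induction on $n$.
\end{proof}

\subsection{Elementary formulas for Brownian motion with drift}

For $X=W$ and $\theta=\sqrt{\mu^2+2q}$ we have
$V_0(x)=2e^{-\mu x}\sinh(\theta x)/\theta$. Let $\alpha_j,\beta_j\ge0$. Put
$\mu_0=\mu$, $\theta_0=\theta$, $g_1=\theta\coth(\theta c_1)$, and define
\begin{gather*}
k_j=g_j+\frac{\alpha_j+\beta_j}2,\qquad
\mu_j=\mu_{j-1}+\frac{\beta_j-\alpha_j}2,\qquad
\theta_j^2=\theta_{j-1}^2+k_j^2-g_j^2,\\
g_{j+1}=\theta_j\,\frac{k_j+\theta_j\tanh(\theta_j\delta_{j+1})}
{\theta_j+k_j\tanh(\theta_j\delta_{j+1})}.
\end{gather*}
Then for $j\ge1$
\[
V_j(x)=e^{-\mu_jx}\Bigl(\cosh\theta_jx+\frac{k_j}{\theta_j}\sinh\theta_jx\Bigr),
\qquad
\psi_j(s)=\frac{(s+\mu_j)^2-\theta_j^2}{s+\mu_j+k_j}.
\]
Indeed, by induction and the addition formulas, $G_j$ has the form of $V_j$
with the parameters $(\mu_{j-1},\theta_{j-1},g_j)$. The reciprocal of its
Laplace transform has the form of $\psi_j$ with the same parameters. Replacing
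$s$ by $s+\beta_j$, subtracting $\alpha_j+\beta_j$ and completing the square
gives the stated $\psi_j$, and hence $V_j$. So for every $n$ the right side of
(\ref{formula}) is an elementary function of all the parameters.

\begin{remark}
For $n=1$, Theorem \ref{mgf} shows that the integral (\ref{old}) equals
\[
\frac1q+\frac{\lambda\theta e^{\mu c}}
{q\bigl((2q-\lambda\mu)\sinh\theta c-\lambda\theta\cosh\theta c\bigr)} .
\]
This is the main formula of \cite{L2011} with $\nu=-q$, after cancelling the
factor $\theta\cosh\theta c-\mu\sinh\theta c$. For real $\lambda$ the integral
is finite if and only if $\lambda<2q/(\theta\coth\theta c+\mu)$. This
restriction should be added to the statement in \cite{L2011}.
\end{remark}

\subsection{Covariance between two levels}

Let $0<a<b$. Formula (\ref{up}) with $c_1=a$, $c_2=b$ holds in a neighbourhood
of the origin. Its derivative in $\lambda_2$ at $\lambda_2=0$ equals
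$(q_1+\lambda_1)/(q_1^2z_1V_1(b-a))$. Here $q_1=qV(a)/z_1-\lambda_1$ and
$V_1=G_1-\lambda_1G_1*G_1+O(\lambda_1^2)$. Taking the value and the derivative
at $\lambda_1=0$, we get
\[
\int_0^\infty e^{-qT}\,\E\,UTV^b[0,T]\,dT=\frac1{q^2V(b)}
\]
and
\begin{multline*}
\int_0^\infty e^{-qT}\,\E\bigl[UTV^a[0,T]\,UTV^b[0,T]\bigr]\,dT\\
=\frac{2\bigl(1+q\int_0^aV(x)\,dx\bigr)}{q^3V(a)V(b)}
+\frac{\int_a^bV(x)V(a+b-x)\,dx}{q^2V(a)V(b)^2}.
\end{multline*}

Let $X=B$ and $r=a/b$. Both transforms are meromorphic in $q$, and $0$ is their
only pole in the half-plane $\mathrm{Re}\,q>-\pi^2/(2b^2)$. In vertical strips
they decay faster than any power of $|q|$. Moving the contour of the inversion
integral past $0$, we find, as $T\to\infty$,
\begin{align*}
\E\,UTV^b[0,T]&=\frac T{2b}-\frac b6+O(e^{-T/b^2}),\\
\E\bigl[UTV^a[0,T]\,UTV^b[0,T]\bigr]
&=\frac{T^2}{4ab}+\frac{3+r-r^{-1}-r^2}{12}\,T+O(1).
\end{align*}
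Subtracting the product of the means and using Brownian scaling, we obtain for
fixed $T>0$ and $0<r<1$
\[
\lim_{c\downarrow0}\mathrm{Cov}\bigl(UTV^{rc}[0,T],UTV^c[0,T]\bigr)
=\frac{3+2r-r^2}{12}\,T .
\]
As $r\uparrow1$ this tends to the variance $T/3$ which appears in the one-level
limit theorem of \cite{LM}.

\subsection{Markov property with respect to the truncation level}

For $X=W$ the joint law at a fixed time $T$ also has a direct description. Let
$-N_c^+$ and $-N_c^-$ be the right derivatives in $c$ of $UTV^c[0,T]$ and
$DTV^c[0,T]$. We will see that $N_c^\pm$ are non-negative integers which differ
by at most one. Put
\[
\xi_c=\bigl(UTV^c[0,T],\,DTV^c[0,T],\,N_c^+,\,N_c^-\bigr).
\]

\begin{theorem}\label{markov}
Let $X=W$. For all $\mu\in\mathbb R$ and $T>0$, $(\xi_c)_{c>0}$ is a
homogeneous Markov process with the following dynamics, which depend on neither
$\mu$ nor $T$. In the state $(u,d,n_+,n_-)$ the coordinates $u$ and $d$
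decrease at speeds $n_+$ and $n_-$. If $n_+,n_-\ge1$, the pair $(n_+,n_-)$
jumps
\begin{align*}
&\text{to }(n_+-1,n_--1)&&\text{at rate }(n_+-1)(n_--1)(1/u+1/d),\\
&\text{to }(n_+-1,n_-)&&\text{at rate }(n_+-1)(n_+-n_-+1)/u,\\
&\text{to }(n_+,n_--1)&&\text{at rate }(n_--1)(n_--n_++1)/d.
\end{align*}
The only other jumps occur when $u$ or $d$ reaches $0$. The pair then becomes
$(0,n_-\wedge1)$ or $(n_+\wedge1,0)$, respectively.
\end{theorem}

\begin{proof}
Let $w_c$ be the finite list of the successive maximal monotone moves of $W^c$
on $[0,T]$. Its entries have positive sizes and are alternately upward and
downward. By Lemma \ref{semi} the upward sizes sum to $UTV^c[0,T]$ and the
downward ones to $DTV^c[0,T]$.

The same lemma, used on all intervals $[0,s]$, shows that $W^{c+t}$ and
$(W^c)^t$ differ by a constant. If all moves of a continuous piecewise monotone
path are at least $t$, the construction of Section 2 at the level $t$ shortens
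each of them by $t$. So, as $c$ grows, all entries of $w_c$ decrease at unit
speed until one vanishes. That entry is removed, and if it has two neighbours,
they are added together. (This is the decimation rule of \cite{LMF}.) In
particular $N_c^\pm$ are the numbers of upward and downward entries.

Call a list \emph{uniform} given $(u,d,n_+,n_-)$ if the upward and the downward
sizes are independent and uniformly distributed on the simplices with sums $u$
and $d$, and if, when $n_+=n_-\geq1$, the first direction is chosen by an
independent fair coin. We show that $w_c$ is uniform given $\xi_c$ and that the
dynamics preserve uniformity. This method of proving a Markov property is due
to Rogers and Pitman \cite{RP}.

First replace $T$ by $\zeta$. The argument of Lemma \ref{step} applies to both
$W$ and $-W$. It shows that, given the length of the list and its first
direction, the sizes are independent and exponential, with rates depending only
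on the direction. Given the two sums they are therefore uniform.

To check the first direction, let $\pi_+=\PP(T_U<\zeta)$ and
$p_+=\PP(T_U<T_D\wedge\zeta)$, and define $\pi_-$, $p_-$ symmetrically. The
strong Markov property at $T_U\wedge T_D$ gives $\pi_\pm=p_\pm+p_\mp\pi_\pm$,
whence $p_+=\pi_+(1-\pi_-)/(1-\pi_+\pi_-)$. The probability that the list
starts upward and has $2k$ entries is thus
\[
p_+(\pi_-\pi_+)^{k-1}\pi_-(1-\pi_+)
=\frac{(\pi_+\pi_-)^k(1-\pi_+)(1-\pi_-)}{1-\pi_+\pi_-},
\]
which is symmetric in the signs. Hence at time $\zeta$ the list $w_c$ is
uniform given $\xi_c$.

Let $F$ be a bounded continuous function of the list, and let $\bar F(\xi)$ be
its average under the uniform law given $\xi$. We have just shown that
$T\mapsto\E[F(w_c)-\bar F(\xi_c)]$ has zero Laplace transform. This function is
left-continuous, because $w_c$ is left-continuous in $T$. So it vanishes, and
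$w_c$ is uniform given $\xi_c$ for every fixed $T$.

Now start from a uniform list with $n_+,n_-\ge1$; the evolution of shorter lists
is deterministic. For $t<\min\{u/n_+,d/n_-\}$, all entries exceed $t$ with
probability
\begin{equation}\label{nojump}
(1-n_+t/u)^{n_+-1}(1-n_-t/d)^{n_--1},
\end{equation}
and on this event the shortened list is again uniform. If $n_+\ge2$, each
upward entry vanishes at rate $(n_+-1)/u$, the density at $0$ of a coordinate
of the simplex, and the remaining upward entries are then uniform. If $n_+=1$,
the entry vanishes when $u$ reaches $0$. Among the upward entries $n_--1$ have
two neighbours and $n_+-n_-+1$ are at an end of the list. Together with the
symmetric statements for downward entries, this gives the stated jumps.

It remains to check that the list is uniform after a jump. Suppose an inner
upward entry vanishes. It lies between the $i$th and $(i+1)$th downward
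entries, where $i$ is uniform on $\{1,\dots,n_--1\}$. Adding these two
coordinates gives a point $(x_1,\dots,x_{n_--1})$ of a simplex, with density
proportional to $x_i$ and with the same constant for each $i$. The average over
$i$ is constant, because $\sum_ix_i=d$.

If $n_+=n_-$, the jump rates are the same for both first directions, and
removing an inner entry does not change the first direction. If equality of
$n_+$ and $n_-$ is created by a jump, then the first or the last entry was
removed, each with probability $1/2$. So the first direction is fair in both
cases.

Fix $\varepsilon>0$. By induction over the finitely many jumps after
$\varepsilon$, the conditional law of $w_c$ given
$(\xi_b)_{\varepsilon\le b\le c}$ is the uniform law given $\xi_c$. Since $w_c$
determines all later values of $\xi$ and $\varepsilon$ is arbitrary, the theorem
follows.
\end{proof}

\section{Interpretation of the joint law in financial mathematics}

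Let $e^{X_t}$ be the price of an asset, and suppose that a fraction
$\gamma\in(0,1)$ of the value of each transaction is paid as commission. Buying
at time $u$ and selling at time $v$ multiplies the capital by
$\exp(X_v-X_u-c)$, where $c=\ln\frac{1+\gamma}{1-\gamma}$. As observed in
\cite{L2011}, the supremum of the growth factors attainable on $[0,T]$ with
hindsight is therefore
\[
K_\gamma=\exp\bigl(UTV^c[0,T]\bigr).
\]

Theorem \ref{main} determines the law of the whole curve
$\gamma\mapsto K_\gamma$, also in models in which the price may jump downward.
For an exponential horizon, Theorem \ref{mgf} gives the mixed moments
$\E\prod_jK_{\gamma_j}^{\lambda_j}$, $\lambda_j\ge0$, and tells exactly which
of them are finite.

For geometric Brownian motion, Theorem \ref{markov} describes the effect of
raising the commission. Once $\xi_c$ is known, the best returns at lower
commissions carry no further information about those at higher ones. The
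conditional law of the latter depends neither on the drift nor on the horizon.
It does not depend on the volatility either, since a change of volatility is a
linear change of time. For example, the conditional probability that the
numbers of profitable upward and downward moves stay unchanged when $c$ grows
by $t$ is given by (\ref{nojump}) in every such model.

\end{document}
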